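\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\let\phi=\varphi
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}

\title{\sc Symmetric cones and almost gauge-reversing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The JB-algebras are known to be the complete order unit spaces whose open cone admits a bijection that reverses the gauge $M(x/y)$. We show that it suffices to reverse the gauge up to a bounded factor. If a map $\Psi$ from the open cone of a complete order unit space $V$ onto another open cone satisfies $\alpha^{-1}M(x/y)\le M(\Psi(y)/\Psi(x))\le\beta M(x/y)$ with $\alpha^2\beta<2$, then $V$ is a JB-algebra, unless its bidual has a direct summand whose cone is strictly convex and not of Jordan type. The constant $2$ is best possible, and the exception does occur.
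\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

A \emph{JB-algebra} is a real Banach space with a Jordan product $x\bullet y$, here always unital, such that $\|x\bullet y\|\le\|x\|\|y\|$ and $\|x\|^2=\|x^2\|\le\|x^2+y^2\|$. Ordered by its cone of squares, it is a complete order unit space. By the Koecher--Vinberg theorem, the finite dimensional JB-algebras correspond to the symmetric cones, that is, to the homogeneous self-dual ones \cite{FK}.

These cones can also be recognised from their \emph{gauge} $M(x/y):=\inf\{t\colon x\le ty\}$. Inversion in a JB-algebra is \emph{gauge-reversing}, meaning that $M(y^{-1}/x^{-1})=M(x/y)$. Walsh \cite{Wa1} proved that a finite dimensional open cone with a gauge-reversing bijection is symmetric, and later \cite{Wa3} that an order-antimorphism is enough. In infinite dimensions the gauge-reversing characterisation was obtained for strictly convex cones by Lemmens, Roelands and van Imhoff \cite{LRvI}. Lemmens, Roelands and Wortel \cite[Theorem~9.1]{LRW} proved it for a class of spaces containing the reflexive ones, where it yields the JH-algebras, and conjectured that in general it yields the JB-algebras. Their conjecture was confirmed by Roelands and Tiersma \cite{RT}; see \cite{Tie} for a version for $C^*$-algebras.

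In all these results the order is reversed exactly. The goal of this paper is to show that an exact Jordan structure is already forced by approximate reversal. We consider maps $\Psi\colon C^\circ\to K^\circ$ between the open cones of order unit spaces $V$ and $W$ that have dense range and satisfy
\begin{equation}\label{E:main}
\alpha^{-1}M(x/y)\le M(\Psi(y)/\Psi(x))\le\beta M(x/y)\qquad(x,y\in C^\circ).
\end{equation}
These are rough isometries from the Funk geometry to the reverse-Funk geometry. They need not be continuous, homogeneous or antitone. Call an order unit space \emph{oval} if its cone is strictly convex but is not the cone of a JB-algebra. Our main result, Theorem~\ref{T:main}, says that \emph{a complete order unit space $V$ is a JB-algebra if and only if it admits such a map with $\alpha^2\beta<2$ and $V^{**}$ has no oval direct summand.} Without any assumption on summands, a reflexive space with such a map is the direct sum of a JH-algebra and finitely many oval spaces.

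The dual of Vinberg's five dimensional cone satisfies \eqref{E:main} with $(\alpha,\beta)=(1,2)$, so the constant $2$ is optimal. Oval summands cannot appear when $\alpha=\beta=1$, by \cite{RT}, but we give an oval space that satisfies \eqref{E:main} with $\alpha=1$ and $\beta<2$. We do not know whether $\alpha^2\beta$ can be replaced by $\alpha\beta$.

The proofs in \cite{LRW,RT} differentiate $\Psi$, which is impossible here. We proceed in three steps. In Section~\ref{S:int} we derive an approximate interpolation property from \eqref{E:main}, and show that a constant below $2$ improves itself to an exact statement. In Sections~\ref{S:tame} and~\ref{S:faces} this is used to identify the faces of $C^*$ generated by finitely many pure states, and thereby to map $V$ into a JBW-algebra. In Section~\ref{S:pure} we show that the image is closed under parallel sums up to a constant, which makes it a subalgebra.

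Several ideas come from earlier work. The element $\Psi^{-1}(\Psi(x)+\Psi(y))$ occurs in Hua's identity in \cite{RT}. The passage from pure states of $W$ to elements of $C^{**}$ adapts a construction from \cite{Wa2,LRW,RT}. Section~\ref{S:int} is modelled on shorted operators \cite{AT,Ando}. Finite dimensional cones with a modular face lattice were studied in \cite{LNT}, and the symmetry of transition probabilities is used much as in \cite[Chapter~9]{AS} and \cite{LRW}.

\section{Preliminaries}

\subsection{Order unit spaces}

Let $(V,C,u)$ be an order unit space, so $C$ is an Archimedean cone with order unit $u$. We write $C^\circ$ for the interior of $C$ in the order unit norm, and $C^*$ and $C^{**}$ for the cones of $V^*$ and $V^{**}$. The value of $p\in V^{**}$ at $\rho\in V^*$ is written $\rho(p)$. The Thompson metric $d_T(x,y):=\log\max\{M(x/y),M(y/x)\}$ induces the norm topology on $C^\circ$. Direct sums are always ordered componentwise. A cone is \emph{strictly convex} if its nonzero boundary points are extreme vectors.

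If $f$ is a positive element of an Archimedean ordered space $X$, then $X_f:=\bigcup_{t>0}[-tf,tf]$ is an order unit space with unit $f$. Its cone is the face generated by $f$, and the interior of that cone is the \emph{part} of $f$. An ultraproduct of order unit spaces is an order unit space, whose positive elements are those with positive representatives. We shall use Krein's extension theorem: a positive functional on a subspace that meets the interior of the cone has a positive extension.

The extreme vectors of $C^*$ are called \emph{pure}. For $\sigma\in C^*$ the Hahn--Banach theorem gives
\begin{equation}\label{E:nu}
\nu_\sigma(d):=\inf\{\sigma(b)\colon \pm d\le b\}=\max\{\chi(d)\colon\pm\chi\le\sigma\}\qquad(d\in V).
\end{equation}
So $V^*_\sigma$ is the dual of $(V,\nu_\sigma)$, and $\sigma\ne0$ is pure if and only if $\nu_\sigma$ vanishes on $\ker\sigma$.

If $\phi$ is pure, then $\{x\in C^\circ\colon\phi(x)<1\}$ is directed upwards. Indeed, given two elements $x,y$ we may increase one of them so that $\phi(x)=\phi(y)$, and then take $y+b$ with $b\ge\pm(x-y)$ and $\phi(b)$ small. If $V$ is separable, this open set therefore contains an increasing cofinal sequence $(x_n)$. We say that $(x_n)$ \emph{exhausts} $\phi$, and note that
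\begin{equation}\label{E:exh}
M(a/x_n)\downarrow\phi(a)\qquad(a\in C).
\end{equation}

We need two results from Banach space theory.

\begin{theorem}[\cite{Jam,SS}]\label{T:James}
If a Banach space is not reflexive, then for all $n$ and $\eps>0$ its unit ball contains $x_1,\dots,x_n$ with $\|x_1+\dots+x_k-x_{k+1}-\dots-x_n\|>n-\eps$ for $k=1,\dots,n$.
\end{theorem}

\begin{theorem}[\cite{Sim}]\label{T:Simons}
If $(x_n)$ is a bounded sequence in an order unit space, then the supremum of $\limsup_n\rho(x_n)$ over all states $\rho$ equals the supremum over the pure states.
\end{theorem}

\subsection{Almost gauge-reversing maps}

Let $\alpha,\beta\ge1$. A map $\Psi\colon C^\circ\to K^\circ$ is called \emph{$(\alpha,\beta)$-gauge-reversing} if it has dense range and satisfies \eqref{E:main}. It is convenient to work with relations rather than maps.

\begin{definition}
A complete order unit space $(V,C,u)$ is \emph{admissible} if there are an order unit space $(W,K,e)$, constants $\alpha,\beta\ge1$ with $\alpha^2\beta<2$, and a set $\Gamma\subseteq C^\circ\times K^\circ$ that projects onto both factors, such that
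\begin{equation}\label{E:rel}
M(x/y)\le\alpha M(y'/x')\quad\text{and}\quad M(y'/x')\le\beta M(x/y)\qquad\text{for all }(x,x'),(y,y')\in\Gamma.
\end{equation}
A prime will always indicate a chosen partner under $\Gamma$.
\end{definition}

It suffices that both projections of $\Gamma$ are dense, since replacing $\Gamma$ by its $\eps$-neighbourhood for the Thompson metrics only multiplies $\alpha$ and $\beta$ by $\exp(4\eps)$. In particular, a complete space with an $(\alpha,\beta)$-gauge-reversing map is admissible if $\alpha^2\beta<2$. We often use that $\alpha$, $\beta$ and $\alpha\beta$ are less than $2$.

\begin{lemma}\label{L:par}
Let $V$ be admissible, let $x_1,\dots,x_n\in C^\circ$, and choose $h\in C^\circ$ with $h'=x_1'+\dots+x_n'$. Then $h\le\alpha x_i$ for all $i$, and $M(a/h)\le\alpha\beta\sum_iM(a/x_i)$ for all $a\in C$.
\end{lemma}
\begin{proof}
We have $M(h/x_i)\le\alpha M(x_i'/h')\le\alpha$. For $a\in C^\circ$,
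\[
M(a/h)\le\alpha M(h'/a')\le\alpha\sum_iM(x_i'/a')\le\alpha\beta\sum_iM(a/x_i),
\]
and the case $a\in C$ follows by continuity.
\end{proof}

\begin{lemma}\label{L:sep}
If $V$ is admissible and $\phi\in C^*$ is pure, then each countable subset of $V$ lies in a separable admissible subspace $V_0\ni u$ on which $\phi$ is pure.
\end{lemma}
\begin{proof}
Construct increasing sequences of separable subspaces $V_m\ni u$ and $W_m\ni e$, starting from the given set. At each step add partners for countable dense subsets of $C^\circ\cap V_m$ and $K^\circ\cap W_m$. Also add, for each $d$ in a countable dense subset of $V_m\cap\ker\phi$, elements $b_k\ge\pm d$ with $\phi(b_k)\to0$. Let $V_0$ and $W_0$ be the closures of the unions. Then $\Gamma\cap(V_0\times W_0)$ has dense projections, and $\phi$ is pure on $V_0$ by \eqref{E:nu}.
\end{proof}

\subsection{JBW-algebras}\label{S:JBW}

We refer to \cite{AS,HS} for JB-algebras and JBW-algebras, and write $Q_x$ for the quadratic representation. The unital \emph{JH-algebras} are the reflexive JB-algebras. They are the finite direct sums of spin factors and Hermitian matrix algebras \cite[Theorem~2.9]{LRW}, and their cones are symmetric. It is convenient to count $\R^2_+$ among the spin cones. The \emph{rank} of a JH-algebra is the number of minimal projections that sum to the unit. Each face of its dual cone consists of the positive functionals supported by some projection.

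By a theorem of Effros and St{\o}rmer \cite{ES}, the range of a unital positive projection $P$ on a JC-algebra is a JB-algebra for the given norm and the product $P(x\bullet y)$.

We also use some standard facts about an atomic JBW-algebra, that is, a direct sum of type~I factors (see \cite[Chapters~3 and~5]{AS}). Its normal pure states $\chi_t$ correspond to its minimal projections $t$, and both $\|s-t\|$ and $\|\chi_s-\chi_t\|$ tend to $0$ as $\chi_s(t)\to1$. A positive functional that is nonzero at some minimal projection has a nonzero normal part, and hence dominates a positive multiple of some $\chi_t$.

The \emph{parallel sum} of positive invertible elements is $x:y:=(x^{-1}+y^{-1})^{-1}$. The next result will be the last step in the proof of the main theorem.

\begin{proposition}\label{P:subalg}
Let $V$ be a closed subspace of a JB-algebra $A$ with $1\in V$, and let $\delta>0$. Suppose that for all positive invertible $x,y\in V$ there is an $h\in V$ with $\delta(x:y)\le h\le x:y$. Then $V$ is a subalgebra.
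\end{proposition}
\begin{proof}
Let $U$ be the $w^*$-closure of $V$ in the JBW-algebra $A^{**}$. As $V=U\cap A$, it suffices to show that $U$ is a subalgebra. We claim that
\begin{equation}\label{E:lower}
\text{if $x,y\in U$, $r\in A^{**}$ and $0\le r\le x,y$, then $\tfrac{\delta}{2}r\le h\le x,y$ for some $h\in U$.}
\end{equation}
Let $\eps>0$. A convex set has the same $w^*$-closure and $\sigma$-strong closure. So by Goldstine's theorem $x+\eps1$ and $y+\eps1$ are $\sigma$-strong limits of nets in $V\cap[\eps1,c1]$ for some $c$. On such intervals inversion is a uniform limit of polynomials, and hence is $\sigma$-strongly continuous. By $w^*$-compactness there is an $h_\eps\in U$ below $x+\eps1$ and $y+\eps1$ with $h_\eps\ge\delta\bigl((x+\eps1):(y+\eps1)\bigr)\ge\frac\delta2r$. A cluster point for $\eps\to0$ gives \eqref{E:lower}.

If $x$ is an extreme point of $U\cap[0,1]$, apply \eqref{E:lower} to $x$, $1-x$ and $r=x-x^2$. Then $x\pm h\in[0,1]$, so $h=0$ and $x$ is a projection. Thus the projections in $U$ span a $w^*$-dense subspace.

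Let $e\in U$ be a projection and let $z\in U$ be positive and invertible. Let $s$ be the inverse of $Q_ez^{-1}$ in $Q_eA^{**}$. A positive $a\in Q_eA^{**}$ satisfies $a\le z$ if and only if $\|Q_{a^{1/2}}z^{-1}\|\le1$, and this holds if and only if $a\le s$. Let $w$ be a maximal element of the $w^*$-compact set $U\cap[0,s]$, and apply \eqref{E:lower} to $z-w$, $\|z\|e$ and $r=s-w$. Then $w+h\in Q_eA^{**}$ and $w+h\le z$, so $w+h\le s$. Hence $h=0$, and $s=w\in U$.

For $x\in U$ and $z=1+tx$ with $t$ small we have $s=e+tQ_ex+O(t^2)$. Hence $Q_ex\in U$, and so $e\bullet x=\frac12(x+Q_ex-Q_{1-e}x)\in U$. The product is separately $w^*$-continuous, so $U\bullet U\subseteq U$.
\end{proof}

\section{Interpolation and shorting}\label{S:int}

\begin{definition}
An order unit space $(X,X_+,u)$ has \emph{property} (I), with constants $1\le\lambda<2$ and $N$, if whenever $0\le a_1,a_2\le x$ there is an $h\in X$ with
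\[
a_1,a_2\le h\le\lambda x\qquad\text{and}\qquad h\le N(a_1+a_2).
\]
It has \emph{property} (I$^\circ$) if this holds whenever, in addition, $a_1+a_2\in X_+^\circ$.
\end{definition}

\begin{lemma}\label{L:I}
An admissible space has property {\rm(I$^\circ$)}.
\end{lemma}
\begin{proof}
Choose $n$ with $\lambda:=\alpha^2\beta(1+1/n)<2$. Let $h_0$ be given by Lemma~\ref{L:par} for $x$ and $n(a_1+a_2)$. Then $h=\alpha\beta(1+1/n)h_0$ works, with $N=\lambda n$.
\end{proof}

The role of the number $2$ is explained by the following observation. Suppose that $\pm d\le b$ and $\pm d\le x$. Applying (I) to $b\pm d\le b+x$ and putting $b_1:=h-b$, we get
\begin{equation}\label{E:step}
\pm d\le b_1\le(\lambda-1)b+\lambda x\qquad\text{and}\qquad b_1\le2Nb.
\end{equation}
As $\lambda-1<1$, the passage from $b$ to $b_1$ is a contraction. If $b\in X_+^\circ$, it only requires (I$^\circ$).

\begin{lemma}\label{L:unif}
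Let $X$ have property {\rm(I$^\circ$)} and let $\eps>0$. There is an $N_\eps$, depending only on $\eps$, $\lambda$ and $N$, with the following property. If $\phi$ is pure, $\phi(d)=0$ and $\pm d\le b\in X_+^\circ$, then there is a $\tilde b$ with $\pm d\le\tilde b\le N_\eps b$ and $\phi(\tilde b)\le\eps\phi(b)$.

Consequently, a nonzero norm limit of pure functionals is pure. So is a nonzero ultraproduct of pure functionals on spaces that have {\rm(I$^\circ$)} with the same constants.
\end{lemma}
\begin{proof}
By \eqref{E:nu} we can make $\phi(x)$ in \eqref{E:step} arbitrarily small. After adding a small multiple of $b$ we have $b_1\in X_+^\circ$, $b_1\le(2N+1)b$ and $\phi(b_1)\le\frac\lambda2\phi(b)$. Iteration gives the first assertion.

Let $\phi\neq0$ be the limit or ultraproduct of pure $\phi_n$, and let $\phi(d)=0$. Then $d$ is the limit or ultraproduct of a bounded sequence $d_n\in\ker\phi_n$. Apply the first assertion to $d_n$ and a fixed multiple $b$ of the unit. The resulting $\tilde b_n$ are bounded, so $\nu_\phi(d)\le\eps\phi(b)$ for every $\eps$.
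\end{proof}

\begin{proposition}\label{P:lift}
Let $X$ have property {\rm(I)}, let $f\in X_+$ and $x\in X_+^\circ$, and let $R\colon X^*\to(X_f)^*$ be the restriction map.
\begin{itemize}
\item[$(i)$] For $\sigma\in X^*_+$, the map $R$ sends the part of $\sigma$ onto the part of $R\sigma$. In particular, if $\sigma$ is pure, then $R\sigma$ is pure or zero.
\item[$(ii)$] There is an element $[f]x\in X^{**}$ such that
\[
\sigma([f]x)=\min\{\rho(x)\colon\rho\in X^*_+,\ R\rho=R\sigma\}\qquad(\sigma\in X^*_+).
\]
The minimum is attained at some $\rho$ for which $R\colon X^*_\rho\to((X_f)^*)_{R\sigma}$ is an order-isomorphism.
\item[$(iii)$] We have $0\le[f]x\le x$, the element $[f]x$ increases with $f$, and it dominates each $d\in X_f$ with $d\le x$.
\item[$(iv)$] If $X$ is reflexive, then $X_f$ is closed and $[f]x\in X_f$.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$: If $b\in X_f$ in \eqref{E:step}, then $b_1\in X_f$. Taking infima gives $\nu_{R\sigma}\le(\lambda-1)\nu_{R\sigma}+\lambda\nu_\sigma$ on $X_f$, so $\nu_{R\sigma}\le c\nu_\sigma$ with $c=\lambda/(2-\lambda)$. By the Hahn--Banach theorem, each $\chi$ with $\pm\chi\le R\sigma/(2c)$ has an extension $\tilde\chi$ with $\pm\tilde\chi\le\sigma/2$. Thus $R\sigma+\chi$ lifts to the part of $\sigma$. As $c$ does not depend on $\sigma$, we can travel in finitely many such steps along the segment from $R\sigma$ to any point of its part. Finally, a nonzero functional is pure exactly when its part is a ray.

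$(ii)$: Denote the minimum by $m(\sigma)$. The minimisers form a non-empty $w^*$-compact convex set; let $\rho$ be an extreme point. If $R\chi=0$ and $\pm\chi\le\rho$, then minimality gives $\chi(x)=0$, and extremality gives $\chi=0$. So $R$ is injective on $X^*_\rho$. By $(i)$ it maps the open cone of $X^*_\rho$ onto that of $((X_f)^*)_{R\sigma}$, and hence it is an order-isomorphism.

If $\sigma=\sigma_1+\sigma_2$ with $\sigma_i\geq 0$, we can therefore write $\rho=\rho_1+\rho_2$ with $\rho_i\ge0$ and $R\rho_i=R\sigma_i$. This gives $m(\sigma_1)+m(\sigma_2)\le m(\sigma)$. The reverse inequality is clear, so $m$ extends to a linear functional on $X^*$. It is bounded, since $0\le m(\sigma)\le\sigma(x)$.

$(iii)$ is immediate from the formula in $(ii)$.

$(iv)$: Put $s=[f]x\in X$. As $m(\sigma)$ depends only on $R\sigma$, the element $s$ is annihilated by $\ker R$, and so lies in the closure $Y$ of $X_f$. By $(iii)$, $\pm d\le\|d\|_xs$ for all $d\in Y$. Choose $d\in X_f$ with $\|s-d\|_x\le\frac12$. Then $0\le s\le2d$, so $s\in X_f$ and $Y=X_f$.
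\end{proof}

\section{Cones with a bounded base}\label{S:tame}

We call a complete order unit space $(X,X_+,u)$ \emph{tame} if it has property (I) and there is a $\tau\in X^*$ with $\|x\|\le\tau(x)$ for all $x\in X_+$. In this section we determine the structure of these spaces.

\begin{lemma}\label{L:refl}
A tame space is reflexive.
\end{lemma}
\begin{proof}
Suppose that $X$ is tame and not reflexive, and let $Y$ be a nontrivial countable ultrapower of $X$. Then $Y$ is tame. By Theorem~\ref{T:James}, for each $n$ there are $x_1,\dots,x_n$ in the unit ball of $Y$, states $\omega_k$ and signs $s_k$ such that $s_k\omega_k(x_j)$ equals $1$ for $j\le k$ and $-1$ for $j>k$. Some sign $s$ occurs for at least half of the $k<n$.

Put $y_j=\frac12(u-sx_j)\in[0,u]$ and $e_k=[y_1+\dots+y_k]u\in Y^{**}$, so that $0\le e_1\le\dots\le e_n\le u$. If $s_k=s$, then $\omega_k(e_k)=0$ and $\omega_k(e_{k+1})\ge\omega_k(y_{k+1})=1$. Since $\tau$ dominates every state, $\tau(e_{k+1}-e_k)\ge1$. Thus $\tau(u)\ge(n-1)/2$ for all $n$, which is impossible.
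\end{proof}

Let $X$ be tame. The base $\{x\in X_+\colon\tau(x)=1\}$ is weakly compact, so every strictly positive functional is an order unit of $X^*$. By Proposition~\ref{P:lift}, each $X_f$ is tame and $[f]u$ is the largest element of $X_f$ below $u$. We call these elements \emph{projections}, and the minimal nonzero ones \emph{atoms}. Both notions depend on the order unit, which we are free to change.

\begin{lemma}\label{L:lattice}
Let $X$ be tame. The projections form a complemented modular lattice of finite length, isomorphic to the lattice of faces of $X_+$. Each $x\in X$ can be written as $\sum_it_ip_i$, where the $p_i$ are atoms with sum $u$. Each pure state takes the value $1$ at some atom.
\end{lemma}
\begin{proof}
If $e<f$ are projections, then $\|f-e\|=1$, since otherwise $f-e\le\theta f$ with $\theta<1$, and $f\in X_e$. So chains have length at most $\tau(u)$. It follows that every face is generated by a unique projection.

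An element $x\in[0,u]$ is a projection if and only if
\begin{equation}\label{E:proj}
[0,x]\cap[0,u-x]=\{0\}.
\end{equation}
Indeed, a positive multiple of $[x]u-x$ lies in this intersection, and each $w$ in the intersection satisfies $x+w\le[x]u$. So $e\mapsto u-e$ is an order-reversing complementation.

If $p$ is an atom, then the cone of $X_p$ has no proper nonzero faces, so $\dim X_p=1$. The projections of $X_e$ are those below $e$, so by induction each projection is a sum of atoms. To decompose $x$, subtract a multiple of $u$ to arrive at a boundary point $y$ of $X_+$. Then use induction in $X_e$ with $e=[y]u$, and write $u-e$ as a sum of atoms.

Let $\phi$ be a pure state, let $e$ be the projection of the face $X_+\cap\ker\phi$, and put $p=u-e$. The restriction of $\phi$ to $X_p$ is strictly positive by \eqref{E:proj}, and pure by Proposition~\ref{P:lift}. So it is an extreme order unit of $(X_p)^*$. Hence $p$ is an atom, $\phi(p)=1$, and $e$ is a coatom.

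Every coatom $e$ is annihilated by some pure state. Restricting this state to $X_f$, we see that $f$ covers $e\wedge f$ whenever $f\not\le e$. Taking complements, $f\vee p$ covers $f$ for each atom $p\not\le f$. The lattice is atomistic, so it is upper semimodular. Being self-dual and of finite length, it is modular \cite{Bir}.
\end{proof}

A complemented modular lattice of finite length is a product of irreducible projective geometries \cite[Chapter~IV]{Bir}. If $z_1,\dots,z_k$ are the largest elements of the factors, then
\begin{equation}\label{E:sum}
X=X_{z_1}\oplus\dots\oplus X_{z_k}.
\end{equation}
Indeed, the cones of the $X_{z_i}$ contain all atoms, so their sum is $X_+$. To see that the sum is direct, let $f$ and $g$ generate faces that meet only in $0$. By \eqref{E:proj}, $f$ is a projection of $X_{f+g}$. So if $d\in X_f$ and $\pm d\le g$, then $f\pm d\le f$, that is, $d=0$.

\begin{lemma}\label{L:lines}
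Let $X$ be tame, with an irreducible lattice of height at least $3$. If $f$ is a projection of height $2$, then $X_f$ is a spin factor.
\end{lemma}
\begin{proof}
Passing to a face, we may assume that the lattice is a projective plane. Let $f$ and $g$ be lines and let $p$ be a point on neither. We first show that the perspectivity with centre $p$ is induced by a linear order-isomorphism $X_g\to X_f$.

Take $\rho$ as in Proposition~\ref{P:lift}$(ii)$ for $\sigma=\tau$ and $x=f+p$. Since $[f]x=f$, we have $\rho(p)=0$. The restriction map $R_f\colon X^*_\rho\to(X_f)^*$ is an order-isomorphism. The face annihilated by $\rho$ contains $p$ and misses the line $f$, so it is the ray of $p$. Hence $\rho$ is strictly positive on $X_g$. By Proposition~\ref{P:lift}$(i)$, $R_gR_f^{-1}$ maps the open cone of $(X_f)^*$ onto that of $(X_g)^*$. So its adjoint $T\colon X_g\to X_f$ is an order embedding, and $\chi(Ty)=\chi(y)$ for $\chi\in X^*_\rho$.

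Let $a\le f$ be an atom and put $\bar a=(a\vee p)\wedge g$. Choose a nonzero positive $\chi\in X^*_\rho$ with $\chi(a)=0$. As $\chi(p)=0$, we get $\chi(T\bar a)=\chi(\bar a)=0$. So $T\bar a$ is a positive multiple of $a$. Thus $T$ is onto and induces the perspectivity.

In a projective plane, the compositions of perspectivities act $3$-transitively on each line. Hence the linear automorphisms of the strictly convex cone of $X_f$ act $3$-transitively on its extreme rays, of which there are at least three. Let $Y\ni f$ be a three dimensional subspace of $X_f$. Any three distinct boundary rays of $Y\cap X_+$ span $Y$. So the projective automorphism group of $Y\cap X_+$ is transitive on triples of such rays, and this Lie group has dimension at least $3$. The stabiliser of the ray of $f$ is then compact and of positive dimension. It therefore contains a circle, and $Y\cap X_+$ is a circular cone.

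It follows that $x\mapsto M(x/f)-M(-x/f)$ is linear on each such $Y$, and hence on $X_f$. Likewise, the norm $\|\cdot\|_f$ satisfies the parallelogram law on the kernel $H$ of this functional. For $y\in H$ we have $tf+y\ge0$ if and only if $t\ge\|y\|_f$. So $X_f=\R f\oplus H$ is a spin factor.
\end{proof}

\begin{proposition}\label{P:tame}
A tame space is a finite direct sum of simple JH-algebras and oval spaces.
\end{proposition}
\begin{proof}
The summands in \eqref{E:sum} of height at most $2$ have strictly convex cones. So we may assume that $X$ is as in Lemma~\ref{L:lines}. For each atom $p$ let $\phi_p$ be any state with $\phi_p(p)=1$. Computing in the spin factor $X_{p\vee q}$ shows that $\phi_p(q)=\phi_q(p)$. So if the atoms $p_i$ sum to $u$, then $\sum_i\phi_{p_i}(q)=1$ for each atom $q$. In other words, $\sum_i\phi_{p_i}(q)=M(q/u)$ for each extreme vector $q$.

We apply this with $u$ replaced by $x=\sum_it_ip_i\in X_+^\circ$. For that unit the $t_ip_i$ are atoms, with states $t_i^{-1}\phi_{p_i}$. So for each atom $q$ of $(X,X_+,u)$,
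\[
M(q/x)=\sum_it_i^{-1}\phi_{p_i}(q)=\phi_q(j(x)),\qquad\text{where }j(x):=\sum_it_i^{-1}p_i.
\]
Every pure state can serve as some $\phi_q$. Hence $j$ is well defined and antitone. It is an involution and is homogeneous of degree $-1$, so it is a gauge-reversing bijection of $X_+^\circ$. By \cite[Theorem~9.1]{LRW}, a reflexive order unit space with such a map is a JH-algebra.
\end{proof}

\section{Finite faces of the dual cone}\label{S:faces}

Throughout this section $(V,C,u)$ is admissible.

\begin{definition}
A functional $\sigma\in C^*$ is \emph{finite}, with constant $c$, if each finite subset of $\{a\in C\colon\sigma(a)\le1\}$ has an upper bound $b$ with $\sigma(b)\le c$. The face $L$ of $C^*$ generated by a finite $\sigma$ is called a \emph{finite face}. We write $D_L:=(V^*_\sigma)^*$, ordered by the cone dual to $L$.
\end{definition}

\begin{proposition}\label{P:finite}
\leavevmode
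\begin{itemize}
\item[$(i)$] A sum of $n$ pure functionals is finite, with constant $4n^2$.
\item[$(ii)$] Let $\sigma\ne0$ be finite with constant $c$, and let $L$ be the face it generates. Then $D_L$ has an order unit $w$ with $\sigma(w)\le c$ and $t\le\sigma(t)w$ for all $t\ge0$. It has property {\rm(I)} with the constants of Lemma~\ref{L:I}. In particular, $D_L$ is tame.
\end{itemize}
\end{proposition}
\begin{proof}
$(i)$: Let $\sigma=\phi_1+\dots+\phi_n$. A finite subset of $\{a\in C\colon\sigma(a)\le1\}$ has upper bounds $x_i\in C^\circ$ with $\phi_i(x_i)<2$. Take $b=\alpha\beta nh$, with $h$ as in Lemma~\ref{L:par}.

$(ii)$: On the cone of $D_L$ the dual norm is $t\mapsto\sigma(t)$. By the bipolar theorem, the restrictions of the $a\in C$ with $\sigma(a)\le1$ are $w^*$-dense in $\{t\ge0\colon\sigma(t)\le1\}$. So we can take for $w$ a $w^*$-cluster point of the upper bounds $b$. Its order unit norm is equivalent to the dual norm.

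Next we show that the cone of triples $(a_1,a_2,x)\in V^3$ with $0\le a_1,a_2\le x$ is $w^*$-dense in the corresponding cone in $D_L^3$. Suppose that $(\chi_1,\chi_2,\chi)\in(V^*_\sigma)^3$ is nonnegative on the former. By Krein's theorem there are $\rho_1,\dots,\rho_4\in C^*$ with
\[
\chi_1(a_1)+\chi_2(a_2)+\chi(x)=\rho_1(a_1)+\rho_2(a_2)+\rho_3(x-a_1)+\rho_4(x-a_2).
\]
As $\rho_3+\rho_4=\chi$, we have $\rho_3,\rho_4\in L$, and then $\rho_1,\rho_2\in L$. So the functional is nonnegative on the latter cone, which proves density.

We may take the approximating triples in $(C^\circ)^3$. The interpolants given by Lemma~\ref{L:I} satisfy $0\le h\le\lambda x$, so they are eventually bounded in $D_L$. A cluster point verifies (I).
\end{proof}

By Lemma~\ref{L:refl}, $D_L$ is reflexive with dual cone $L$. Hence $L$ has a weakly compact base, the restriction of $u$ is an order unit of $D_L$, and $C$ restricts to a norm dense subset of the cone of $D_L$. By the Krein--Milman theorem $L$ is generated by a finite sum of pure functionals. So the finite faces are directed by inclusion, and their union $E_+$ is a face of $C^*$.

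We call $L$ \emph{oval}, or \emph{Jordan of rank $n$}, if $D_L$ is oval, or a JH-algebra of rank $n$. The faces of a Jordan face are again finite Jordan faces, and its elements are finite sums of pure functionals.

By Proposition~\ref{P:tame} each finite face is a direct sum of irreducible finite faces, and any irreducible subface lies in one summand. So lying in a common irreducible finite face is an equivalence relation on the nonzero irreducible finite faces. The union of an equivalence class will be called a \emph{sector}. The sectors are faces of $C^*$, and $E_+$ is their algebraic direct sum.

\begin{lemma}\label{L:oval}
An oval face is a sector.
\end{lemma}
\begin{proof}
Suppose that an oval face $L$ is properly contained in an irreducible finite face $\tilde L$. Then $D:=D_{\tilde L}$ is oval as well. Choose pure $\phi_1,\phi_2$ whose sum generates $L$, a nonzero positive $g\in D$ that vanishes on $L$, and a pure $\omega\in\tilde L$ with $\omega(g)=1$. By strict convexity, $\sigma_T:=\phi_1+\phi_2+\omega/T$ is strictly positive on $D$ for each $T\ge1$, so it generates $\tilde L$. For pure $\chi\in\tilde L$ the number
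\[
r_T(\chi):=\frac{T\chi(g)}{M(\chi/\sigma_T)}=\frac{\chi(g)}{M(\chi/T\sigma_T)}
\]
is continuous and non-decreasing in $T$.

There are boundary points of the cone of $D$ arbitrarily close to $g$ and not on its ray. A pure state vanishing at such a point takes a small positive value at $g$. So for each $n$ there is a pure $\chi_n$ with $0<r_n(\chi_n)\le\frac12$. Either one of these satisfies $r_T\le\frac12$ for all $T$, or each $\chi_n$ satisfies $r_T=\frac12$ for some $T\ge n$. In both cases we obtain $T_n\to\infty$ and pure $\chi_n$ with
\[
M(\chi_n/\sigma_{T_n})=1\qquad\text{and}\qquad\chi_n(T_ng)\to r\in(0,\tfrac12].
\]

Let $w_n$ be the order unit of $D$ that Proposition~\ref{P:finite} provides for $\sigma_{T_n}$, so $\sigma_{T_n}(w_n)\le36$. Let $X$ be a nontrivial ultraproduct of the spaces $(D,w_n)$. By Lemma~\ref{L:unif}, the sequences $\phi_1$, $\phi_2$, $\omega/T_n$ and $\chi_n$ define pure functionals $\bar\phi_1,\bar\phi_2,\bar\omega$ and $\bar\chi$ on $X$. The space $X$ is tame, with $\tau=\bar\phi_1+\bar\phi_2+\bar\omega$. Constant sequences give positive maps $D\to X$ and $\operatorname{span}L\to X^*$ that preserve the pairing, so the latter is an order embedding.

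Decompose $X$ by Proposition~\ref{P:tame}. Then $\bar\phi_1$ and $\bar\phi_2$ belong to one oval summand $Y$. For otherwise their sum would generate a spin cone, and $L$ would be a closed section through its interior, and hence itself a spin cone. The $Y$-components of the positive constant sequences include two independent vectors, and therefore an order unit of $Y$. As $\bar\omega$ vanishes on constant sequences, it vanishes on $Y$.

Since $\tau$ is an order unit of $X^*$, it follows that $X^*=X^*_{\bar\phi_1+\bar\phi_2}\oplus\R\bar\omega$. The pure functional $\bar\chi$ has $M(\bar\chi/\tau)=1$, so it lies in the first summand or equals $\bar\omega$. Its value at $(T_ng)_n$ is then $0$ or $1$. But this value is $r$.
\end{proof}

The remaining sectors are unions of Jordan faces, and we call them \emph{Jordan sectors}. Let $\cM$ be the order unit space of linear functionals on $E_+-E_+$ that are bounded in absolute value on $E_+$ by a multiple of $u$. Let $\pi\colon V^{**}\to\cM$ be the restriction map. As $E_+$ contains the pure states, $\pi$ is a unital order embedding on $V$. The space $\cM$ is the $\ell_\infty$-sum of the analogous spaces for the individual sectors, and an oval sector $L$ contributes $D_L$. We write $\cM_J$ for the sum over the Jordan sectors, and $\pi_J$ for the corresponding component of $\pi$.

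\begin{proposition}\label{P:M}
The space $\cM_J$ is an atomic JBW-algebra. Each Jordan face $L$ of rank $n$ consists of the normal positive functionals supported by a projection $e_L\in\cM_J$ of rank $n$.
\end{proposition}
\begin{proof}
Let $\mathcal N$ be the summand of one Jordan sector. If the ranks of its finite faces are bounded, then there is a largest one $L$, and $\mathcal N=D_L$. Otherwise the $D_L$ are eventually simple of rank at least $4$, and hence are JC-algebras. Let $\mathcal D$ be their ultraproduct along an ultrafilter that refines the order filter. Define unital positive maps $\iota\colon\mathcal N\to\mathcal D$ and $\kappa\colon\mathcal D\to\mathcal N$ by $\iota(w)=(w|_L)_L$ and $\rho(\kappa((d_L)_L))=\lim_L\rho(d_L)$. Then $\kappa\iota$ is the identity. So $\mathcal N$ is isomorphic to the range of the projection $\iota\kappa$, which is a JB-algebra by \cite{ES}.

Thus $\cM_J$ is a JB-algebra. It is the dual of the span of the Jordan sectors with the base norm, so it is a JBW-algebra on which these functionals are normal.

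For Jordan faces $L\subseteq\tilde L$, the face $L$ has a support projection in $D_{\tilde L}$, and the ideal that it generates restricts isomorphically onto $D_L$. These projections are compatible as $\tilde L$ grows, so they define an $e_L\in\cM_J$. It is an extreme point of $[0,u]$, and hence a projection. It agrees with $u$ on $L$, and its ideal restricts isomorphically onto $D_L$. This gives the second assertion. In particular, the normal pure states separate $\cM_J$, so it is atomic.
\end{proof}

\section{Pure states and almost gauge-reversing maps}\label{S:pure}

We now compare lower bounds in $V$ with lower bounds in $\cM$. In the first three lemmas $V$ is admissible and both $V$ and $W$ are separable, as they are in the construction of Lemma~\ref{L:sep}.

Let $\psi\in K^*$ be pure, and choose $z_n\in C^\circ$ such that $(z_n')$ exhausts $\psi$. By \eqref{E:rel}, $z_m\le\alpha z_n$ for $m\ge n$. Let $p\in C^{**}$ be a $w^*$-cluster point of $(z_n)$. From \eqref{E:exh} and \eqref{E:rel} we get, for all $x\in C^\circ$, $\rho\in C^*$ and $n$,
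\begin{equation}\label{E:p}
p\le\alpha\psi(x')x,\qquad M(z_n/x)\ge\beta^{-1}\psi(x'),\qquad\limsup_m\rho(z_m)\le\alpha\rho(p).
\end{equation}
Let $\mathcal P$ be the set of positive multiples of the elements $p$ obtained in this way. They take the place of the atoms that correspond to pure states in \cite{LRW,RT}.

\begin{lemma}\label{L:enough}
If $\phi\in C^*$ is pure and $a\in C^\circ$, then there is a $p\in\mathcal P$ with $\phi(p)=\phi(a)$ and $p\le16a$.
\end{lemma}
\begin{proof}
Assume that $\phi(a)=1$, let $(x_n)$ exhaust $\phi$, and use $a'$ as the unit of $W$. We have $M(x_m'/a')\ge1/\alpha$, and $x_m'\le\beta x_n'$ for $m\ge n$. Choose states $\omega_m$ with $\omega_m(x_m')\ge1/\alpha$. A cluster point $\omega$ satisfies $\omega(x_n')\ge1/(\alpha\beta)>\frac12$ for all $n$. By Theorem~\ref{T:Simons} there is a pure state $\psi$ with $\limsup_n\psi(x_n')>\frac12$. Hence $\psi(x_n')>\frac14$ for all $n$.

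For the associated $z_k$ and $p$, \eqref{E:p} gives $p\le2a$ and $M(z_k/x_n)\ge\frac18$. So $\phi(z_k)\ge\frac18$ by \eqref{E:exh}, and thus $\phi(p)\ge\frac18$. It remains to rescale $p$.
\end{proof}

\begin{lemma}\label{L:rank}
If $p\in\mathcal P$ is strictly positive on a Jordan face $L$ of rank $n$, then $n\le16$. In particular, $p$ is nonzero on at most $16$ sectors.
\end{lemma}
\begin{proof}
We may assume that $p$ is as in \eqref{E:p}. Its restriction is an order unit of $D_L$, and by homogeneity we may take it as the Jordan unit. Write the trace of $D_L$ as $\sigma=\phi_1+\dots+\phi_n$, with $\phi_i$ pure and $\phi_i(p)=1$. For each pure $\chi\in L$ the minimal projection $q$ supporting it has $\sigma(q)=1$ and $\chi(q)=\chi(p)$. By density,
\begin{equation}\label{E:trace}
\sup\{\chi(a)\colon a\in C,\ \sigma(a)<1\}\ge\chi(p).
\end{equation}

Let $(x_{i,k})_k$ exhaust $\phi_i$, and choose $h_k$ with $h_k'=\sum_ix_{i,k}'$. For $k\ge m$ we have $h_k'\le\beta h_m'$, so $h_m\le2h_k$. Applying $\phi_i$ to the first inequality in \eqref{E:p} gives $\psi(x_{i,k}')\ge1/\alpha$. The second inequality then gives $M(z_k/h_k)\ge n/2$.

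Choose states $\rho_k$ with $\rho_k(z_k)\ge\frac n2\rho_k(h_k)$. Then $\rho_k(z_j)\ge\frac n8\rho_k(h_m)$ for $k\ge j,m$. So a cluster point $\rho$ of $(\rho_k)$ satisfies
\[
\rho(p)\ge\tfrac n8\rho(h_m)>0\qquad\text{for all }m.
\]
If $a\in C$ and $\sigma(a)<1$, then $a\le2h_m$ for large $m$, by Lemma~\ref{L:par} and \eqref{E:exh}. So $\rho$ is bounded on these $a$, which means that $\rho\in L$. Write $\rho$ as a finite sum of pure functionals and apply \eqref{E:trace} to each. This gives $\liminf_m\rho(h_m)\ge\frac12\rho(p)$, and so $n\le16$.

If $p$ is nonzero on a sector, then it is nonzero at a pure state in it. Pure states from $n$ different sectors generate a face with $D_L=\R^n$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{L:diffuse}
If $\rho\in C^*$ dominates no nonzero element of $E_+$, then $\rho(p)=0$ for all $p\in\mathcal P$.
\end{lemma}
\begin{proof}
Let $p$ be as in \eqref{E:p}. The pure states in the Jordan sectors determine the norm of $\cM_J$. So by Section~\ref{S:JBW} they are norm dense among its normal pure states, and their supports are dense among its minimal projections.

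Suppose that $\pi_Jp$ dominates a positive multiple of a sum $t$ of $17$ orthogonal minimal projections. Approximating each of these, we find a Jordan face $L$ of rank $17$ with $e_L$ close to $t$. Then $p$ is strictly positive on $L$, contrary to Lemma~\ref{L:rank}. Hence $\pi p$ is a finite sum of multiples of minimal projections of $\cM_J$ and of elements of oval summands.

If $x\in V$ and $\pi x\ge\pi p$, then $\limsup_n\phi(z_n-\alpha x)\le0$ for all pure $\phi$, by \eqref{E:p}. So $p\le\alpha x$ by Theorem~\ref{T:Simons}. Apply the Hahn--Banach theorem to the sublinear functional $w\mapsto\inf\{\rho(x)\colon x\in V,\ \pi x\ge w\}$ on $\cM$. It gives a positive functional $\tilde\rho$ on $\cM$ with $\tilde\rho\circ\pi=\rho$ on $V$ and $\tilde\rho(\pi p)\ge\rho(p)/\alpha$.

The restriction of $\tilde\rho$ to an oval summand $D_L$ is an element of $L$ below $\rho$, so it is zero. If $\tilde\rho$ were nonzero at a minimal projection, then it would dominate a positive multiple of a normal pure state $\chi$ of $\cM_J$. On $V$ the state $\chi\circ\pi_J$ is a norm limit of pure states, so it is pure by Lemma~\ref{L:unif}. This contradicts the assumption on $\rho$. Thus $\tilde\rho(\pi p)=0$.
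\end{proof}

From here on, separability is no longer assumed.

\begin{proposition}\label{P:key}
Let $V$ be admissible, let $\phi\in C^*$ be pure, and let $x_1,\dots,x_n\in C^\circ$. There are $\rho_0,\dots,\rho_n$ in the sector of $\phi$ such that $\rho_1+\dots+\rho_n=\phi+\rho_0$ and
\[
\sum_{i=1}^n\rho_i(x_i)=\sup\{\phi(a)\colon a\in C,\ a\le x_1,\dots,x_n\}.
\]
\end{proposition}
\begin{proof}
Let $\mu>0$ be the supremum. By Krein's theorem there are $\rho_0,\dots,\rho_n\in C^*$ with
\[
\mu t-\phi(a)=\rho_0(a)+\sum_{i=1}^n\rho_i(tx_i-a)\qquad(a\in V,\ t\in\R).
\]
These satisfy both identities. Put $\sigma=\phi+\rho_0$. Choose $a_k\in C^\circ$ below all $x_i$ with $\phi(a_k)\to\mu$. Then
\begin{equation}\label{E:slack}
\rho_0(a_k)\to0\qquad\text{and}\qquad\rho_i(x_i-a_k)\to0\quad(i\ge1).
\end{equation}

It suffices to prove that $\sigma\in E_+$. Indeed, all $\rho_i$ then lie in $E_+$. Their components $\hat\rho_i$ in a sector not containing $\phi$ satisfy
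\[
\sum_{i\ge1}\hat\rho_i(x_i)=\lim_k\sum_{i\ge1}\hat\rho_i(a_k)=\lim_k\hat\rho_0(a_k)=0,
\]
so these components vanish.

\emph{The separable case.} By Lemma~\ref{L:enough} there are $p_k\in\mathcal P$ with $\phi(p_k)=\phi(a_k)$ and $p_k\le16a_k$. Each $p_k$ is a $w^*$-limit of elements $z\in C^\circ$ with $\phi(z)=\phi(a_k)$. Apply Lemma~\ref{L:unif} to $d=z-a_k$ and $b=z+a_k$. For $\rho\in[0,\sigma]$ we have $|\rho(d)|\le\phi(\tilde b)+\rho_0(\tilde b)$, so in the limit
\[
|\rho(p_k-a_k)|\le2\eps\mu+17N_\eps\rho_0(a_k).
\]
Fix $i\ge1$. Together with \eqref{E:slack} this shows that
\begin{equation}\label{E:conv}
\rho(p_k)\to\rho(x_i)\qquad\text{uniformly for }\rho\in[0,\rho_i].
\end{equation}

Let $\rho\in E_+\cap[0,\rho_i]$. By \eqref{E:conv}, for large $k$ the element $p_k$ is nonzero on each sector in which $\rho$ has a nonzero component. It is also strictly positive on the face generated by the Jordan components of $\rho$. By Lemma~\ref{L:rank}, the number of these sectors and the rank of this face are at most $16$.

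The set $E_+\cap[0,\rho_i]$ is convex, so it contains an element for which both numbers are maximal. Hence it equals $L\cap[0,\rho_i]$ for a single finite face $L$, and it is weakly compact. Let $\rho$ maximise $\rho(u)$ on it. Then $\rho_i-\rho$ dominates no nonzero element of $E_+$. By Lemma~\ref{L:diffuse} and \eqref{E:conv}, $(\rho_i-\rho)(x_i)=0$, so $\rho_i=\rho$. Thus $\sigma\in E_+$, and $\sigma$ lies in the sector of $\phi$.

We claim that $\sigma$ is even finite. This is clear if the sector is Jordan or if $\rho_0=0$. So let the sector be an oval face $L$, and let $\rho_0\ne0$. Let $a$ be a weak cluster point of $(a_k)$ in $D_L$. Then $\rho_0(a)=0$ and $\phi(a)=\mu>0$. By strict convexity the only positive vectors annihilated by $\rho_0$ are the multiples of $a$. So $\sigma$ is strictly positive on $D_L$. It therefore lies in the part of a finite functional, and is finite.

\emph{The general case.} Suppose that $\sigma$ is not finite. Then for each integer $c$ there is a finite subset of $\{a\in C\colon\sigma(a)\le1\}$ without an upper bound $b$ such that $\sigma(b)\le c$. Let $V_0$ be given by Lemma~\ref{L:sep} for these sets together with all $x_i$ and $a_k$. The separable case applies to the restrictions of $\phi,\rho_0,\dots,\rho_n$, and shows that $\sigma$ is finite on $V_0$. This is a contradiction. So $\sigma$ is finite and lies in $E_+$.
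\end{proof}

The proposition has one consequence for each type of sector.

\begin{corollary}\label{C:par}
If $V$ is admissible and $x,y\in C^\circ$, then there is an $h\in V$ with
\[
\tfrac1{16}(\pi_Jx:\pi_Jy)\le\pi_Jh\le\pi_Jx:\pi_Jy.
\]
\end{corollary}
\begin{proof}
Put $w=\pi_Jx:\pi_Jy$, and let $h_0$ be given by Lemma~\ref{L:par} for $x$ and $y$. As $h_0\le2x$ and $h_0\le2y$, we have $\pi_Jh_0\le4w$. Every $a\in C$ with $a\le x,y$ satisfies $a\le4h_0$. So for a pure $\phi$ in a Jordan sector, Proposition~\ref{P:key} gives
\[
\phi(w)\le\rho_1(w)+\rho_2(w)\le\rho_1(x)+\rho_2(y)\le4\phi(h_0).
\]
Hence $w\le4\pi_Jh_0$, and we can take $h=h_0/4$.
\end{proof}

\begin{corollary}\label{C:split}
If $V$ is admissible and $L$ is an oval sector, then there is a projection $P_L$ of $V^*$ onto $\operatorname{span}L$ with $0\le P_L\le I$. In particular, $D_L$ is isomorphic to a direct summand of $V^{**}$.
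\end{corollary}
\begin{proof}
Let $g$ be an extreme vector of the cone of $D_L$, and let $\phi\in L$ be pure with $\phi(g)>0$. Put $Z=\{x\in C^\circ\colon x|_L\ge g\}$. For $x_1,\dots,x_n\in Z$ the supremum in Proposition~\ref{P:key} is at least $(\phi+\rho_0)(g)\ge\phi(g)$. By $w^*$-compactness, $Z$ has a lower bound $\tilde g\in C^{**}$ with $\phi(\tilde g)\ge\phi(g)$. The restrictions of the elements of $Z$ come arbitrarily close to $g$, so $0\le\tilde g|_L\le g$. As $g$ is extreme, $\tilde g|_L=g$.

By weak compactness each $\rho\in C^*$ can be written as $\rho_1+\rho_2$, where $\rho_1\in L$ and $\rho_2\in C^*$ dominates no nonzero element of $L$. Any linear functional on $D_L$ below the sublinear functional $d\mapsto\inf\{\rho_2(x)\colon x\in C^\circ,\ x|_L\ge d\}$ is an element of $L$ below $\rho_2$. So this sublinear functional vanishes, and $\rho_2(\tilde g)=0$.

Thus $\rho_1(g)=\rho(\tilde g)$. The vectors $g$ span $D_L$, so $\rho\mapsto\rho_1$ is well defined and additive. It extends to the required projection.
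\end{proof}

\section{Main result}

We now have everything needed for the main theorem. Its hypothesis on $V^{**}$ holds for every JB-algebra, since the bidual of a JB-algebra and its direct summands are again JB-algebras.

\begin{theorem}\label{T:main}
Let $(V,C,u)$ be a complete order unit space such that $V^{**}$ has no oval direct summand. The following statements are equivalent.
\begin{itemize}
\item[$(i)$] There are an order unit space $(W,K,e)$ and an $(\alpha,\beta)$-gauge-reversing map $\Psi\colon C^\circ\to K^\circ$ with $\alpha^2\beta<2$.
\item[$(ii)$] There is a surjection $\Psi\colon C^\circ\to C^\circ$, homogeneous of degree $-1$, with
\[
\sup_{x,y\in C^\circ}|d_T(\Psi(x),\Psi(y))-d_T(x,y)|<\tfrac13\log2.
\]
\item[$(iii)$] $V$ is a JB-algebra with unit $u$ and cone of squares $C$.
\end{itemize}
Moreover, an arbitrary reflexive order unit space that satisfies $(i)$ is the direct sum of a JH-algebra, possibly zero, and finitely many oval spaces.
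\end{theorem}
\begin{proof}
Inversion shows that $(iii)$ implies $(ii)$. Assume $(ii)$, and let $\eps$ be the supremum. For large $t$ we have $d_T(tx,y)=\log(tM(x/y))$ and $d_T(\Psi(tx),\Psi(y))=\log(tM(\Psi(y)/\Psi(x)))$. So $(i)$ holds with $\alpha=\beta=\exp(\eps)$.

Assume $(i)$, so that $V$ is admissible. By Corollary~\ref{C:split} there are no oval sectors. So $\pi=\pi_J$ is a unital order embedding of $V$ onto a closed subspace of the JBW-algebra $\cM_J$. By Corollary~\ref{C:par} and Proposition~\ref{P:subalg} this subspace is a subalgebra, which gives $(iii)$.

Finally, let $V$ be reflexive and admissible. The projections $P_L$ of different oval sectors have product zero, so they give disjoint direct summands of $V$. There are only finitely many, since otherwise their units would span a copy of $c_0$. The pure states of the complementary summand $V_1$ are those in the Jordan sectors. So $\pi_J$ is a unital order embedding of $V_1$ with range $\pi_J(V)$. As before this range is a subalgebra. Thus $V_1$ is a reflexive JB-algebra, that is, a JH-algebra.
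\end{proof}

It remains to show that neither the constant $2$ nor the hypothesis on summands can be relaxed. Both examples come from one construction.

Let $W$ be a space of real symmetric $3\times3$ matrices that contains the identity, and let $K$ be its cone of positive semidefinite matrices. Put $V=W^*$ and $C=K^*$. For $0\le\eta<1$ the function $F(y)=-\log\det y+\eta\log\tr y$ is strictly convex on $K^\circ$. Let $\Phi=-DF$, so that
\[
\Phi(y)(k)=\tr(y^{-1}k)-\eta\frac{\tr k}{\tr y}.
\]
Suppose that $\Phi$ is antitone and that
\begin{equation}\label{E:ex}
M(k/y)\le\Phi(y)(k)\le\beta M(k/y)\qquad(y\in K^\circ,\ k\in\partial K).
\end{equation}
Then $\Phi$ maps $K^\circ$ injectively into $C^\circ$. It is onto, since $x+F$ attains a minimum on $K^\circ$ for each $x\in C^\circ$. It is homogeneous of degree $-1$, so $M(\Phi(v)/\Phi(w))\le M(w/v)$.

If $v,w\in K^\circ$ are not proportional, choose $s>0$ with $k=w-sv\in\partial K$. Then $M(k/v)=M(w/v)M(k/w)$, so \eqref{E:ex} gives $M(w/v)\le\beta M(\Phi(v)/\Phi(w))$. Hence $\Psi=\Phi^{-1}$ is $(1,\beta)$-gauge-reversing.

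Below, $\lambda_1\ge\lambda_2\ge\lambda_3$ denote eigenvalues. For $k\in\partial K$ we have $\lambda_1(y^{-1}k)=M(k/y)$ and $\lambda_3(y^{-1}k)=0$.

\begin{example}
Let $W=\{y\colon y_{23}=0\}$, so that $K$ is Vinberg's homogeneous cone, and let $\eta=0$. Then $\Phi$ is antitone and \eqref{E:ex} holds with $\beta=2$.

The extreme vectors of $K$ are the rank one matrices supported on the indices $\{1,2\}$ or $\{1,3\}$. They form a connected set, so $K$ and $C$ are irreducible. The cone $C$ consists of the pairs $(A,B)$ of positive semidefinite $2\times2$ matrices with $A_{11}=B_{11}$. It has the two dimensional face $A_{11}=0$, so it is not strictly convex, and $V$ has no oval summand. The only simple five dimensional JB-algebra is a spin factor, so $V$ is not a JB-algebra. Thus Theorem~\ref{T:main} fails for $\alpha^2\beta=2$.
\end{example}

\begin{example}
Let $W$ consist of the matrices
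\[
y=\begin{pmatrix}t+a&b&0\\ b&t-a&b\\0&b&t\end{pmatrix},\qquad\text{for which}\quad\det y=t(t^2-a^2)-b^2(2t+a).
\]
None of them has rank one. So $K$ has a unique supporting hyperplane at each nonzero boundary point, and $C$ is strictly convex. The determinant is an irreducible cubic, so $K$ is not circular, and $V$ is oval.

By compactness there is a $0<c<1$ with $\lambda_2(k)\ge c\tr k$ on $K$. For $y\in K^\circ$ and $k\in K$ we have $\lambda_2(k)/\lambda_1(y)\le\lambda_2(y^{-1}k)\le\lambda_1(k)/\lambda_2(y)$, and hence
\[
c\,\frac{\tr k}{\tr y}\le\lambda_2(y^{-1}k)\le c^{-1}\frac{\tr k}{\tr y}.
\]
Take $\eta=c^2$. Then \eqref{E:ex} holds with $\beta=2-c^3$. For $k,l\in K$,
\[
\tr(y^{-1}ky^{-1}l)\ge\lambda_2(y^{-1}k)\lambda_2(y^{-1}l)\ge\eta\frac{\tr k\,\tr l}{(\tr y)^2}.
\]
So the derivative of $\Phi(y)(k)$ in the direction $l$ is nonpositive, and $\Phi$ is antitone. Thus the oval space $V$ admits a $(1,\beta)$-gauge-reversing bijection with $\beta<2$.
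\end{example}

The inequality $\alpha^2\beta<2$ was used only in Lemma~\ref{L:I}; everywhere else $\alpha\beta<2$ is enough. We expect Theorem~\ref{T:main} to hold under this weaker condition, but we have not been able to prove it.

\begin{thebibliography}{99}
\small
\bibitem{AS} E.M. Alfsen and F.W. Shultz, \emph{Geometry of State Spaces of Operator Algebras}, Birkh\"auser, Boston, 2003.
\bibitem{AT} W.N. Anderson and G.E. Trapp, Shorted operators II, \emph{SIAM J. Appl. Math.} \textbf{28} (1975), 60--71.
\bibitem{Ando} T. Ando, Lebesgue-type decomposition of positive operators, \emph{Acta Sci. Math. (Szeged)} \textbf{38} (1976), 253--260.
\bibitem{Bir} G. Birkhoff, \emph{Lattice Theory}, 3rd ed., Amer. Math. Soc., Providence, 1967.
\bibitem{ES} E.G. Effros and E. St{\o}rmer, Positive projections and Jordan structure in operator algebras, \emph{Math. Scand.} \textbf{45} (1979), 127--138.
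\bibitem{FK} J. Faraut and A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.
\bibitem{HS} H. Hanche-Olsen and E. St{\o}rmer, \emph{Jordan Operator Algebras}, Pitman, Boston, 1984.
\bibitem{Jam} R.C. James, Uniformly non-square Banach spaces, \emph{Ann. of Math.} \textbf{80} (1964), 542--550.
\bibitem{LNT} D. Labardini-Fragoso, M. Neumann-Coto and M. Takane, Cones and convex bodies with modular face lattices, arXiv:0903.0643.
\bibitem{LRvI} B. Lemmens, M. Roelands and H. van Imhoff, An order theoretic characterization of spin factors, arXiv:1609.08304.
\bibitem{LRW} B. Lemmens, M. Roelands and M. Wortel, Infinite dimensional symmetric cones and gauge-reversing maps, arXiv:2504.12487.
\bibitem{RT} M. Roelands and S. Tiersma, An order-theoretic characterization of JB-algebras, arXiv:2507.09526.
\bibitem{SS} J.J. Sch\"affer and K. Sundaresan, Reflexivity and the girth of spheres, \emph{Math. Ann.} \textbf{184} (1970), 163--168.
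\bibitem{Sim} S. Simons, A convergence theorem with boundary, \emph{Pacific J. Math.} \textbf{40} (1972), 703--708.
\bibitem{Tie} S. Tiersma, An order-theoretic characterization of C*-algebras, arXiv:2604.16904.
\bibitem{Wa1} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries, \emph{Geom. Topol.} \textbf{22} (2018), 55--104.
\bibitem{Wa2} C. Walsh, Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces, \emph{Ann. Inst. Fourier} \textbf{68} (2018), 1831--1877.
\bibitem{Wa3} C. Walsh, Order antimorphisms of finite-dimensional cones, \emph{Selecta Math. (N.S.)} \textbf{26} (2020).
\end{thebibliography}

\end{document}
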